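# Vacancy removal and optimal algorithmic cooling in quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algorithmic cooling uses reversible gates to move the entropy of a system onto a few particles that are then discarded [1]. In an optical lattice, orbital excitation blockade (OEB) supplies such gates and has been used to remove surplus atoms from every site [2]. Vacancies survive this operation and set a floor on the entropy. Here we determine how fast they can be removed. Consider a $d$-dimensional lattice loaded at random with more than one atom per site on average, in which atoms can be shifted by one site per step. We prove that the smallest vacancy probability attainable on all sites after $T$ steps is $\exp[-(I+o(1))(T/d)^d]$, where $I$ is an explicit function of the loading statistics. A fixed sequence of OEB pulses, shifts and ejections attains this value without measuring anything or giving up any site. No local protocol has a larger exponent, even with on-site measurement and feedback. A defect-free register of $M$ sites can therefore be prepared in $(1+o(1))\,d\,(\ln M/I)^{1/d}$ steps, and no faster. The results are analytical and asymptotic, and assume ideal gates except where stated.

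---

Bosons in a deep optical lattice are described by the Bose-Hubbard model [3] with negligible tunneling, and their entropy resides in the fluctuations of the site occupations. Number filtering [4] removes part of this entropy. Bakr *et al.* [2] realized a filter with OEB: interactions make the frequency of an orbital excitation depend on the occupation, so surplus atoms can be excited and ejected. An empty site, however, stays empty. In their system a hole fraction of about 0.5% limits single-shot cooling to about $0.06\,k_B$ per particle. Their proposed remedy is to alternate filtering with compression and rethermalization.

Several schemes treat vacancies directly. Vollbrecht *et al.* [5] fill them from overpopulated sites with state-dependent shifts, losing atoms to carry off the entropy. Popp *et al.* [6] use related operations to sharpen the edges of a one-dimensional cloud and to make perfect registers of random length. Tichy *et al.* [7] merge three wells into one, which maps a vacancy probability $\epsilon$ to $2\epsilon^2-\epsilon^3$ but keeps a vanishing fraction of the sites when iterated. Other approaches use autonomous compaction along rows [8], light-assisted redistribution [9], superfluid reservoirs [10] or imaging followed by sorting [11]. To our knowledge, neither the best possible rate of local vacancy removal nor a protocol attaining it has been given.

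The mechanism is easiest to see for three atoms on two sites. No reversible operation sends both $(3,0)$ and $(0,3)$ to the same state, but the two can be treated in turn. A first sequence acts only on $(3,0)$, converts it to $(1,1)$ and ejects the third atom. A second does the same for $(0,3)$ and leaves $(1,1)$ alone. The initial configuration is now recorded only in the time at which the atom left. An atom that may leave at any of $K$ times can erase the distinction between $K$ configurations, so a large block of sites can be put in order at a small cost per site.

We work on the lattice $\mathbb Z^d$. The sites start in identical, independent states, with $n\le N$ atoms in the ground orbital $g$ with probability $p_n$. We assume $p_0>0$ and a mean occupation $\rho>1$. (For $\rho<1$ there are too few atoms to fill the lattice.) Each site has three more orbitals or internal states: $e$, which can be ejected; $f$, which is used for storage; and $s$, which can be moved by a state-dependent lattice [12]. A *step* consists of:

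1. a bounded number of OEB $\pi$ pulses on chosen sites;
2. optionally, ejection of all atoms in $e$;
3. optionally, a shift of all atoms in $s$ by one site along a lattice axis.

The whole sequence is fixed in advance. These are essentially the operations of Refs. [5,6], except that we apply pulses in spatially periodic patterns. The loading enters our results through the number $I>0$ defined by

$$
e^{-I}=\min_{0<z\le1}\ \sum_{n=0}^{N}p_n z^{\,n-1}. \tag{1}
$$

It is the Cramér rate for a large region to hold no more atoms than sites. For $N=2$, $e^{-I}=p_1+2\sqrt{p_0p_2}$. For Poissonian loading truncated at large $N$, $I$ approaches $\rho-1-\ln\rho$.

We first construct the cooling algorithm.

**Theorem 1.** *For all large $T$ there is a sequence of at most $T$ steps after which every site holds either one atom, in $g$, or none. On every site the vacancy probability obeys*

$$
\epsilon\le\exp\!\Big[-\Big(I-\frac{C}{\ln T}\Big)\Big(\frac Td\Big)^{d}\Big], \tag{2}
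$$

*where $C$ depends only on $d$ and the $p_n$.*

The algorithm has three stages (see Methods). The lattice is divided into small boxes, and the atoms in each box are spread as evenly as possible by the erasure just described. Each box then repeatedly sends half of its atoms to another box, at distances that double from round to round, and is leveled again. This is a version of dimension-exchange load balancing [13]. It leaves each box with almost the average density of a cube of side nearly $T/d$. A number filter completes the sequence.

The guarantee is deterministic: a site is filled whenever its cube initially had a density above $1+O(1/\ln T)$. This statement also applies to trapped or correlated clouds. All but $O(T^{2/3})$ of the steps are bare shifts, so the duration is asymptotically $T$ shift times. The final entropy per site is at most $-k_B[\epsilon\ln\epsilon+(1-\epsilon)\ln(1-\epsilon)]$.

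We next show that the exponent in Eq. (2) cannot be improved, even with far more powerful operations. In a *local protocol*, the pulses and ejection of each step are replaced by arbitrary site-dependent quantum operations on single sites. We require only that these never increase the atom number $\hat n$ and that they commute with the phase rotation $e^{i\varphi\hat n}$. Extra orbitals and memory registers are allowed. They start in a fixed product state without atoms, and either stay in place or travel with $s$. This class includes optical pumping and number measurements with on-site feedback.

**Theorem 2.** *Let $V=(1+T/d)^d\ge8$. After any local protocol of $T$ steps, the vacancy probability averaged over any cube of side $L\ge4dTV^{1/3}$ obeys*

$$
\bar\epsilon\ge\tfrac14V^{-1/3}\exp\!\big[-IV-C'V^{2/3}\big], \tag{3}
$$

*where $C'$ depends only on the $p_n$. The initial on-site state may contain coherences between different atom numbers.*

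A site can learn only about the at most $V$ sites in its light cone. With probability about $e^{-IV}$, that region looks like part of a cloud with fewer atoms than sites, and in such a cloud every protocol must leave vacancies. The proof makes this precise with Cramér's change of measure [14].

Let $\epsilon^*(T)$ be the smallest bound on the defect probability that a local protocol can guarantee on all sites. The two theorems give

$$
\boxed{\ \ln\frac1{\epsilon^*(T)}=\Big[I+O\Big(\frac1{\ln T}\Big)\Big]\Big(\frac Td\Big)^{d}.\ } \tag{4}
$$

In a planar lattice, $\epsilon^*=e^{-(I+o(1))T^2/4}$. The number of steps needed to make a cube of $M$ sites entirely defect-free, with any fixed probability strictly between 0 and 1, is

$$
T^*(M)=(1+o(1))\,d\,\Big(\frac{\ln M}{I}\Big)^{1/d}. \tag{5}
$$

Equation (4) extends to any periodic target pattern of mean filling $0<r<\rho$, with $z^{n-1}$ replaced by $z^{n-r}$ in Eq. (1). This covers Mott insulators of higher filling, and perfect sublattices prepared from an input with at most one atom per site.

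These rates exceed those of the earlier algorithms. Filtering alone [2,4] leaves $\epsilon=p_0$. Theorem 2 with $d=1$ shows that any local scheme shifting along one axis has an exponent at most linear in $T$. The parallel merging of Ref. [7] consumes $3^j$ sites per output site and reaches no better than $p_0^{2^j}$, while its serial version gains a constant factor per merge. Our exponent is proportional to the whole light-cone volume, and every site is kept.

Global imaging lies outside the local class, but at the same transport speed it can improve only the constant. A site must stay empty if all sites within distance $T$ were empty, which has probability at least $p_0^{(2T+1)^d}$. Tails of the form $e^{-cR^d}$ are known for classical allocation rules that see the whole configuration [15]. Theorem 1 shows that this scaling is attainable when the atoms themselves carry out all the logic and remove all the entropy.

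There are practical limits to these results. If each site suffers an error with probability at most $\eta$ per step, the best choice of $T$ gives a defect probability $O[\eta\,(\ln1/\eta)^{1+1/d}]$ as $\eta\to0$. The initial holes then affect only the prefactor. However, the algorithm needs four spectrally resolved orbitals and periodic addressing, which the global protocols of Refs. [5,6] do not require in this form. Its overhead, given in Eq. (8), is large, and the correction in Eq. (4) decays slowly. We therefore claim no advantage at present experimental sizes. Whether fully translation-invariant pulses can attain the same exponent remains open.

In conclusion, OEB can remove vacancies as well as surplus atoms, at the highest rate that locality and atom conservation permit. The optimal exponent is the light-cone volume multiplied by the Cramér rate of the loading. Neither on-site measurement nor phase coherence in the input increases it.

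## Methods

### Blockade Gates

Let $U_{ab}$ be the interaction energy of a pair of atoms in orbitals $a$ and $b$. Moving one atom from $a$ to $b$, with $k_c$ spectators in each orbital $c$, shifts the resonance by $\sum_c(U_{bc}-U_{ac})k_c/\hbar$. For generic interactions and bounded occupation, these resonances are all distinct. An ideal OEB $\pi$ pulse therefore exchanges two chosen Fock states that differ in the orbital of one atom, and leaves the others unchanged up to phases.

Such exchanges connect all on-site Fock states of equal atom number. Every number-preserving permutation of these states is thus a product of a bounded number of pulses, and counts as one step.

Pulses and shifts permute Fock states up to phases, and ejection traces out $e$. The diagonal of the density matrix therefore evolves independently of the rest. It suffices to follow Fock configurations in the proof of Theorem 1.

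### Conditional Rearrangement

Tile the lattice with cubic boxes of even side $w$, each with $m=w^d$ sites. Label the sites of every box $0,\dots,m-1$ along the same snake path, so that consecutive labels are neighbors. All boxes are processed in parallel by the same pulses.

A *configuration* on $\Lambda=\{0,\dots,j-1\}$ has $\sigma(y)\le N$ atoms in $g$ on site $y$ and all other orbitals empty. Its atom number is $|\sigma|$. Below, $C_1$ and $C_2$ are absolute constants.

**Lemma 1.** *Let $\sigma$ and $\tau$ be configurations on $\Lambda$ with $|\tau|=|\sigma|-1$. A sequence of at most $C_1Nm^2$ steps maps $\sigma$ to $\tau$, leaves every other configuration on $\Lambda$ unchanged, and does not affect the rest of the box.*

*Proof.* One atom serves as a pointer [5], and unsuccessful tests are undone by Bennett's method [16]. Choose $y_0$ with $\sigma(y_0)\ge1$. Take the walk that runs along the snake from $y_0$ down to $0$ and then up to $j-1$.

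(a) On $y_0$, exchange $|\sigma(y_0)\rangle_g|0\rangle_s$ with $|\sigma(y_0)-1\rangle_g|1\rangle_s$. This launches a pointer exactly when $y_0$ has the occupation prescribed by $\sigma$.

(b) Shift $s$ along the walk. On first reaching each site $y\ne y_0$, exchange the contents of $s$ and $f$ there if the occupation of $g$ differs from $\sigma(y)$. The pointer is parked at the first mismatch. At the end, $s$ is occupied on site $j-1$ if and only if the configuration was $\sigma$.

(c) Exchange the contents of $s$ and $e$ on site $j-1$.

(d) Apply the inverse of (b) and then of (a).

If the configuration was not $\sigma$, then (c) does nothing and (d) restores it. If it was $\sigma$, then all $s$ and $f$ orbitals are empty after (c). Site $y_0$ has $\sigma(y_0)-1$ atoms in $g$ and none in $s$, so it is in neither state of the pulse (a), and (d) does nothing. Hence exactly the boxes that held $\sigma$ now contain a flag atom in $e$. Their remaining $|\sigma|-1$ atoms are in $g$ at known positions.

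These atoms can be brought to $\tau$ by at most $Nm$ moves of one atom, each from a site $y$ with too many to a site $y'$ with too few. To *carry* $e$ or $f$ between two sites, exchange its contents with $s$ on the first, shift along the snake, and exchange again on the second. One move is made as follows:

1. Carry $e$ to $y$.
2. Transfer one atom from $g$ to $f$ on $y$, by a pulse that is resonant only when $e$ is occupied.
3. Carry $e$, and then $f$, to $y'$.
4. Transfer the atom from $f$ to $g$ on $y'$, again only when $e$ is occupied.

In a box without a flag, $e$, $f$ and $s$ are empty and none of these operations has any effect. Finally, eject $e$.

The test takes $O(m)$ steps, as does each move. No atom leaves $\Lambda$ except by ejection, and no $g$ orbital ever holds more than $N$ atoms. ∎

### Leveling a Box

Define the *level* configuration $\lambda_c$ on $j$ sites, for $0\le c\le Nj$, by placing atom number $i=0,\dots,c-1$ on site $i \bmod j$.

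**Lemma 2.** *For any set of $K$ configurations on $\Lambda$, a single sequence of at most $C_1KNm^2$ steps makes each of them level, with the loss of at most one atom.*

*Proof.* Apply Lemma 1 in turn to each non-level $\sigma$ in the set, with $\tau=\lambda_{|\sigma|-1}$. The empty configuration is level, so $|\sigma|\ge1$. A non-level input is unchanged until its own turn, when it becomes level. Level configurations are never altered. ∎

### Cooling Sequence

We now prove Theorem 1. The sequence depends on $w$ and on two positive integers $b$ and $k$.

*Stage 1.* Level the first $b$ sites of each box, then the first $2b$, and so on up to all $m$. Each round starts from a level configuration joined to an arbitrary one on at most $b$ new sites. Lemma 2 therefore applies with $K\le(Nm+1)(N+1)^b$. Each box loses at most $\lceil m/b\rceil$ atoms.

*Stage 2.* For each axis and each $j=0,\dots,k-1$, perform the following round:

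1. Exchange the contents of $g$ and $s$ on the odd-labeled sites.
2. Shift $s$ by $2^jw$ sites along the axis.
3. Exchange $g$ and $s$ again on the odd-labeled sites, and level each box.

Since $m$ is even, a level box with $c$ atoms has $\lceil c/2\rceil$ on its even sites and $\lfloor c/2\rfloor$ on its odd sites. After the shift it holds its own even sites together with the odd sites of the box $2^j$ positions behind it. If that box had $c'$ atoms, the configuration is determined by $(c,c')$. Lemma 2 applies with $K\le(Nm+1)^2$, and the new count obeys

$$
c_{\rm new}\ge\lceil c/2\rceil+\lfloor c'/2\rfloor-1\ge\frac{c+c'}2-\frac32 .
$$

Let $X$ denote translation by one box along the axis. Then

$$
\prod_{j=0}^{k-1}\frac{1+X^{2^j}}2=2^{-k}\sum_{a=0}^{2^k-1}X^a .
$$

Averaging preserves inequalities and constants. After all $dk$ rounds, each box therefore holds

$$
c\ge m\Big(\frac{S}{\ell^d}-\Delta\Big),\qquad \ell=2^kw,\qquad \Delta=\frac{\lceil m/b\rceil+3dk/2}{m}, \tag{6}
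$$

where $S$ is the initial atom number in a fixed cube of side $\ell$ containing the box.

*Stage 3.* On every site map $|n\rangle_g|0\rangle_e$ to $|1\rangle_g|n-1\rangle_e$ for $n\ge1$, and eject $e$. This is the filter of Ref. [2]. A level box with $c\ge m$ has no empty site, so it ends with exactly one atom per site.

*Error.* By Eq. (6), a vacancy requires $S<(1+\Delta)\ell^d$. Let $Z(\theta)=\sum_np_ne^{-\theta n}$. The sum in Eq. (1) diverges as $z\to0$, and at $z=1$ it has value 1 and slope $\rho-1>0$. Its minimum is thus at $z=e^{-\theta_*}$ with $\theta_*>0$, and $e^{\theta_*}Z(\theta_*)=e^{-I}<1$. Markov's inequality for $e^{-\theta_*S}$ gives

$$
\epsilon\le e^{\theta_*(1+\Delta)\ell^d}Z(\theta_*)^{\ell^d}=e^{-(I-\theta_*\Delta)\ell^d}. \tag{7}
$$

*Duration.* The long shifts take $d(2^k-1)w<d\ell$ steps. Adding the costs from Lemma 2, the total is at most

$$
d\ell+C_2N^3m^4\big[(N+1)^b+dk\big]. \tag{8}
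$$

*Parameters.* Given a large $T$, set

$$
\ell_0=\frac{T-T^{2/3}}d,\qquad b=\Big\lfloor\frac{\ln T}{2\ln(N+1)}\Big\rfloor .
$$

Let $k$ be the largest integer with $2^k\ln^2T\le\ell_0$, and let $w$ be the largest even integer not exceeding $\ell_0/2^k$. Then

$$
\ln^2T-2<w<2\ln^2T,\qquad \ell_0\Big(1-\frac2{\ln^2T}\Big)\le\ell\le\ell_0 .
$$

The second term of Eq. (8) is $O(\sqrt T\,\ln^{8d}T)$. It is below $T^{2/3}$ for large $T$, so the sequence fits within $T$ steps. Since $m\ge w$ and $k\le\log_2T$, we also have $\Delta=O(1/\ln T)$. Equation (7) now gives Eq. (2). ∎

### Limits on Local Protocols

We now prove Theorem 2. Let $T_i$ be the number of shifts along axis $i$, in either direction, so that $\sum_iT_i\le T$.

*Light cone.* Evolve backward in time the projector onto site $x$ being empty. On-site operations do not enlarge its support. A shift by $v$ enlarges a support $B$ to at most $B\cup(B-v)$. The final support thus lies in a rectangular block $B_x$ with

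$$
|B_x|\le\prod_i(1+T_i)\le(1+T/d)^d=V .
$$

Averaging over the initial state of the extra registers gives an operator $0\le h_x\le1$ on $B_x$. The vacancy probability is $\epsilon_x=\operatorname{tr}(\varrho^{\otimes B_x}h_x)$, where $\varrho$ is the initial on-site state. Because the operations commute with phase rotations, $h_x$ commutes with the total atom number $\hat n_B$ in $B_x$.

*A comparison cloud.* Define

$$
\varrho_\theta=\frac{e^{-\theta\hat n/2}\,\varrho\,e^{-\theta\hat n/2}}{Z(\theta)} .
$$

Its mean occupation falls continuously from $\rho$ to 0 as $\theta$ increases from 0 to $\infty$. Put $\delta=V^{-1/3}\le\frac12$ and choose $\theta$ so that this mean is $1-\delta$. Then $\theta\le\bar\theta$, where $\bar\theta$ is the value giving mean $\frac12$.

Run the same protocol on a lattice prepared in $\varrho_\theta$, and let $q_x$ be the resulting vacancy probability. Atoms ending in the cube of side $L$ originate from at most $(L+T)^d$ sites, and no atoms are created. The final mean occupation in the cube is therefore at most

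$$
(1-\delta)(1+T/L)^d\le e^{-\delta+dT/L}\le e^{-3\delta/4}\le1-\delta/2 .
$$

The probability that a site is empty is at least one minus its mean occupation. Hence the average of $q_x$ over the cube is at least $\delta/2$.

*Change of measure.* Let $\Pi$ project onto $\hat n_B\ge(1-\delta)|B_x|-NV^{2/3}$. In the comparison cloud, $\hat n_B$ has mean $(1-\delta)|B_x|$ and variance at most $N^2V/4$. By Chebyshev's inequality, $1-\Pi$ has probability at most $\delta/4$. Since $h_x$, $\Pi$ and $\hat n_B$ commute,

$$
\begin{aligned}
\epsilon_x&=Z(\theta)^{|B_x|}\operatorname{tr}\!\big(\varrho_\theta^{\otimes B_x}\,h_x\,e^{\theta\hat n_B}\big)\\
&\ge\big[e^\theta Z(\theta)\big]^{|B_x|}\,e^{-\theta\delta|B_x|-\theta NV^{2/3}}\operatorname{tr}\!\big(\varrho_\theta^{\otimes B_x}h_x\Pi\big)\\
&\ge e^{-IV-\bar\theta(N+1)V^{2/3}}\,(q_x-\delta/4).
\end{aligned}
$$

The last line uses $e^\theta Z(\theta)\ge e^{-I}$, which follows from Eq. (1), and $\delta|B_x|\le V^{2/3}$. Averaging over the cube gives Eq. (3) with $C'=\bar\theta(N+1)$. ∎

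### Register Size and Gate Errors

Let the register be a cube of $M$ sites inside the loaded lattice, and fix $0<\alpha<1$.

If $T\ge(1+\alpha)\,d(\ln M/I)^{1/d}$, Eq. (2) gives $M\epsilon\to0$. The register is then perfect with probability tending to one.

Conversely, take $T=\lfloor(1-\alpha)\,d(\ln M/I)^{1/d}\rfloor$, padding shorter protocols with idle steps. Theorem 2 applies for large $M$ and gives $\bar\epsilon\ge M^{-(1-\alpha)^d-o(1)}$. Divide the sites into $(T+1)^d$ classes according to their coordinates modulo $T+1$. Sites in one class have disjoint light cones, so their vacancies are independent. Some class has $\sum_x\epsilon_x\ge M\bar\epsilon/(T+1)^d$. The probability of a perfect register is therefore at most $\exp[-M\bar\epsilon/(T+1)^d]$, which tends to zero. This proves Eq. (5).

Now let each site suffer an arbitrary on-site error in each step with probability at most $\eta$, independently of the input. The final state of a site depends on at most $TV$ on-site operations. Its defect probability is therefore at most the right side of Eq. (2) plus $\eta TV$. A choice $T=O[(\ln1/\eta)^{1/d}]$ makes the first term smaller than $\eta$ and gives the bound stated in the text.

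### Other Target Patterns

Let the target have $\nu_x\le N$ atoms on site $x$, with period $Q$ along each axis and mean $0<r<\rho$. Define $I_r$ by $e^{-I_r}=\min_{0<z\le1}\sum_np_nz^{n-r}$.

For the algorithm, take $w$ to be the largest multiple of $2Q$ not exceeding $\ell_0/2^k$, so that $rm$ is an integer. Keep Stages 1 and 2. In Stage 3, eject from each site $y$ the atoms in excess of $\lambda_{rm+1}(y)$. Since $\lambda_c(y)$ is nondecreasing in $c$, every box with $c\ge rm+1$ now holds exactly $\lambda_{rm+1}$. One application of Lemma 1 converts this configuration to the target. Failure requires $S<(r+\Delta+1/m)\ell^d$, and the derivation of Eq. (7) gives Eq. (2) with $I_r$ in place of $I$.

For the converse, let $h_x$ describe the event that site $x$ ends with fewer than $\nu_x$ atoms, and give the comparison cloud mean $r-\delta$. In a sufficiently large cube whose side is a multiple of $Q$, the mean shortfall per site is at least $\delta/2$. A site falls short by at most $N$ atoms, so the average of $q_x$ is at least $\delta/(2N)$.

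Replace the margin $NV^{2/3}$ in $\Pi$ by $N^{3/2}V^{2/3}$, which lowers the Chebyshev term to $\delta/(4N)$. The same change of measure, now with $e^{\theta r}Z(\theta)\ge e^{-I_r}$, gives $\bar\epsilon\ge\exp[-I_rV-O(V^{2/3})]$. Equation (4) therefore holds with $I_r$ in place of $I$. ∎
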